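# Exact Exponents for Diffusion in a Trapping Environment at the Percolation Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic behaviour of the number $C_N$ of $N$-step walks (ideal chains) on the incipient infinite cluster in every dimension $d\ge2$. If $z$ is the coordination number, $N\ln z-\ln C_N$ is almost surely of order $N/(\ln N)^{2/d}$, with a sharp constant fixed by the chemical dimension of the cluster. The standard deviation of $\ln C_N$ is $N^{1-o(1)}$. This proves weak non-self-averaging, although the tails of $C_N$ are not log-normal. All positive moments obey a Donsker–Varadhan law. The chain is superdiffusive on the square lattice. On the triangular lattice its end-to-end exponent is the reciprocal of the chemical distance exponent.

---

A random walk absorbed by static traps is a basic model of transport in a disordered medium. Let each site be open with probability $p$ and a trap otherwise. Donsker and Varadhan [1] found the decay of the survival probability averaged over all configurations. For a fixed infinite cluster with $p>p_c$, Antal [2], building on Sznitman's work [3], found the decay $\exp[-(c+o(1))N/(\ln N)^{2/d}]$. Fukushima [4] derived such laws from Lifshitz tails, and Ding and Xu [5] proved that the surviving walk localizes in a single ball.

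Much less is known at $p=p_c$, where the cluster is fractal and the conditioning correlates the traps. Giacometti and Maritan [6] simulated this case on the square and cubic lattices. They fitted a log-normal law to $C_N$, in which $\ln C_N$ has mean $N\ln\mu-\alpha N^\psi$ and standard deviation $\sigma_N\sim N^\chi$. In $d=2$ they obtained $\mu\approx3.76$, $\psi\approx0.80$, $\chi\approx0.68$ and an end-to-end exponent $\nu\approx0.58$. From the log-normal law they inferred a mean survival probability $\exp(-AN^\phi)$ with $\phi=2(1-\chi)$. Later studies [7,8] are numerical or heuristic, and we know of no rigorous treatment.

We prove that in every dimension
$$\mu=z,\qquad \psi=\chi=1,\qquad \phi=\frac d{d+2},$$
where $\psi$ and $\chi$ carry corrections smaller than any power. On the triangular lattice we also identify $\nu$.

The mechanism is the one in [2–5], anticipated for anchored chains by Cates and Ball [9]: the chain runs to a rare trap-free region and stays there. The new step is to control these regions under the conditioned law without any knowledge of critical behaviour. We do so by revealing the cluster one cube at a time.

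We work on $\mathbb Z^d$, $d\ge2$, with nearest-neighbour steps ($z=2d$), or on the triangular lattice, viewed as $\mathbb Z^2$ with the extra steps $\pm(1,-1)$ ($z=6$). Let $\mathbb P$ be site percolation at $p=p_c$, let $\mathcal O$ be the set of open sites, and put $\Lambda_R=[-R,R]^d\cap\mathbb Z^d$.

The incipient infinite cluster law $\mathbb P_*$ is any subsequential weak limit of $\mathbb P(\,\cdot\mid0\leftrightarrow\partial\Lambda_n)$. In $d=2$ the limit is unique [10], and we do not need uniqueness elsewhere. Under $\mathbb P_*$ the cluster $\mathcal C$ of the origin is infinite. An overline denotes the $\mathbb P_*$ average, and "almost surely" refers to $\mathbb P_*$.

Let $C_N$ count the $N$-step walks in $\mathcal C$ that start at $0$. The survival probability and its logarithmic cost are
$$S_N=z^{-N}C_N,\qquad F_N=-\ln S_N\in[0,N\ln z].$$
Let $\rho(y)$ be the least length of a path from $0$ to $y$ whose sites, except possibly $y$, are open. The chemical ball $B_r=\{y\in\mathcal O:\rho(y)\le r\}$ has volume $V_r$, with $r<V_r\le(2r+1)^d$. The lower and upper chemical dimensions are
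$$d_-=\liminf_{r\to\infty}\frac{\ln V_r}{\ln r},\qquad d_+=\limsup_{r\to\infty}\frac{\ln V_r}{\ln r},\qquad 1\le d_-\le d_+\le d .$$

Let $\Sigma$ be the covariance matrix of one step, $\omega_d$ the volume of the unit ball, and $j$ the first positive zero of the Bessel function $J_{d/2-1}$. Set
$$\kappa_0=\tfrac12j^2\omega_d^{2/d}(\det\Sigma)^{1/d},\qquad \kappa=\kappa_0|\ln p|^{2/d},\qquad \theta(u)=\kappa u^{-2/d},$$
$$b_N=N\theta(\ln N),\qquad r_N=\lfloor N/\ln^2N\rfloor .$$
Here $\kappa_0$ is the principal Dirichlet eigenvalue of $-\frac12\nabla\cdot\Sigma\nabla$ in the ellipsoid $\mathcal E=\{x\cdot\Sigma^{-1}x<\text{const}\}$ of unit volume. The theorem of [1] states that the number $\mathcal R_n$ of sites visited by the free walk in $n$ steps satisfies
$$\ln E\,[p^{\mathcal R_n}]\sim-\min_{v>0}\,[v+n\theta(v)].\tag{1}$$
Throughout, $\sim$ means that the ratio tends to one, and $c$ denotes a positive constant.

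Our method starts from the transfer matrix. For a set $D$, let $T_D$ be the operator on $\ell^2(D)$ with entries $1/z$ between neighbours, and put $\lambda(D)=1-\|T_D\|$. Give each $n$-step walk the weight $z^{-n}$, and let $S_n^x(D)$ be the total weight of the walks from $x$ that stay in $D$. For finite $D$, a *peak* is a site where a nonnegative top eigenvector of $T_D$ is maximal. The Cauchy–Schwarz inequality and the eigenvalue equation give, respectively,
$$S_n^x(D)\le(2n+1)^{d/2}e^{-n\lambda(D)},\tag{2}$$
$$S_n^x(D)\ge(1-\lambda(D))^n\quad\text{if $x$ is a peak.}\tag{3}$$

For even $L$, a *cube* is a set $Q=a+\{0,\dots,L-1\}^d$ with $a\in\frac L2\mathbb Z^d$. The cubes form $2^d$ tilings of the lattice. The first lemma is the usual IMS localization estimate [11].

**Lemma 1.** *Uniformly in $D$,*
$$\lambda(D)\ge\inf_{Q:\,Q\cap D\ne\emptyset}\lambda(D\cap Q)-O(L^{-2}).$$

*Proof.* Put $\xi_Q(x)=\prod_i\sin(\pi(x_i-a_i)/L)$ on $Q$ and $\xi_Q=0$ elsewhere, so that $\sum_Q\xi_Q^2=1$. For finitely supported $f\ge0$ on $D$,
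$$\langle f,T_Df\rangle=\sum_Q\langle \xi_Qf,T_D\,\xi_Qf\rangle+\frac12\sum_{x,y}T_D(x,y)f(x)f(y)\sum_Q(\xi_Q(x)-\xi_Q(y))^2 .$$
The first term is at most $\sup_Q\|T_{D\cap Q}\|\,\|f\|^2$. The second is $O(L^{-2})\|f\|^2$. ∎

**Lemma 2.** *Let the event $E$ depend on a finite set $J$ of sites, and let $H$ depend on finitely many sites outside $J$. If $E$ is increasing, then*
$$\mathbb P_*(E\cap H)\ge\mathbb P(E)\,\mathbb P_*(H).$$
*If $J$ is a cube, then for every $E$,*
$$\mathbb P_*(E\cap H)\le p^{-dL}\,\mathbb P(E)\,\mathbb P_*(H).$$

*Proof.* Fix the configuration outside $J$. Then $\{0\leftrightarrow\partial\Lambda_n\}$ becomes an increasing event $G$ on $J$. For increasing $E$, Harris's inequality gives $\mathbb P(E\cap G)\ge\mathbb P(E)\mathbb P(G)$.

Suppose that $J$ is a cube and $G$ is nonempty. A connecting path either avoids $J$ or can be rerouted, between its first and last visits to $J$, through at most $dL$ sites of $J$. Thus $\mathbb P(G)\ge p^{dL}$, and $\mathbb P(E\cap G)\le p^{-dL}\mathbb P(E)\mathbb P(G)$. This also holds when $G$ is empty.

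In both cases, integrate over $H$, divide by $\mathbb P(0\leftrightarrow\partial\Lambda_n)$ and pass to the limit. ∎

Call a cube $Q$ *$u$-deep* if $\lambda(\mathcal O\cap Q)\le\theta(u)$. Call it a *$u$-refuge from $y\in Q$* if there is a set $D\subset\mathcal O\cap Q$ with $\lambda(D)\le\theta(u)$, together with an open path in $Q$ of at most $dL$ sites from $y$ to a peak of $D$. This is an increasing event. By (3) it implies
$$S_n^y(\mathcal O)\ge z^{-dL}(1-\theta(u))^n\quad\text{for all }n.\tag{4}$$

**Lemma 3.** *Let $u\to\infty$ with $u^{1/d}\ll L\ll u$. Uniformly in $Q$, in $y\in Q$ and in events $H$ of positive probability depending on finitely many sites outside $Q$,*
$$\mathbb P_*(Q\text{ is $u$-deep}\mid H)\le g_+(u)=e^{-u+o(u)},$$
$$\mathbb P_*(Q\text{ is a $u$-refuge from }y\mid H)\ge g_-(u)=e^{-u-o(u)}.$$

*Proof.* Since $L=o(u)$, Lemma 2 reduces both claims to the product law. By (3) and Markov's inequality,
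$$\mathbb P(Q\text{ is $u$-deep})\le L^d(1-\theta(u))^{-n}E[p^{\mathcal R_n}].$$
Take $n=\lfloor du/(2\theta(u))\rfloor$. The minimum in (1) is then attained at $v\sim u$, so the right side is $e^{-u+o(u)}$.

For the second claim, rescaled smooth trial functions give $\lambda(s\mathcal E\cap\mathbb Z^d)\le(\kappa_0+o(1))s^{-2}$ as $s\to\infty$. Hence there are sets $D_u$ of diameter $O(u^{1/d})$ with
$$\lambda(D_u)\le\theta(u),\qquad p^{|D_u|}\ge e^{-u-o(u)}.\tag{5}$$
Place a translate of $D_u$ in $Q$. Require it to be open, together with a fixed path of at most $dL$ sites from $y$ to a peak. ∎

We take $L(u)=2\lceil u^{3/4}\rceil$. This satisfies the hypothesis of Lemma 3, and $L(u)^{-2}=o(\theta(u))$.

An *exploration* of a tiling reveals its cubes one at a time. The states already revealed determine whether to stop and, if not, which new cube to reveal and which *entry site* to mark in it. Refuges are always taken from the entry site. By Lemma 3, at each step and conditionally on the past, the new cube is $u$-deep with probability at most $g_+(u)$. It is a $u$-refuge with probability at least $g_-(u)$.

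In the *chemical exploration*, the next entry site is an unrevealed site of least $\rho$, with ties broken lexicographically. The earlier sites on a shortest path to it have smaller $\rho$ and are already revealed, so this rule uses only revealed states. The cubes containing a site with $\rho\le r$ come first, and their entry sites have $\rho\le r$. Their number $M_r$ satisfies
$$V_r/L^d\le M_r\le(z+1)V_r .\tag{6}$$

**Lemma 4.** *Almost surely,*
$$\lambda(B_r)\ge(1-o(1))\,\theta(\ln V_r),\tag{7}$$
$$F_N\le(1+o(1))\,N\theta(\ln V_{r_N}).\tag{8}$$
*If $\overline{|\mathcal C\cap\Lambda_R|}\le R^{\gamma+o(1)}$, then almost surely*
$$\lambda(\mathcal C\cap\Lambda_R)\ge(1-o(1))\,\theta(\gamma\ln R).\tag{9}$$

*Proof.* Fix $\epsilon\in(0,1)$. For each integer $k$, run the chemical exploration on each tiling with $L=L(k)$. By Lemma 3:

- Some cube among the first $(z+1)e^k$ is $(1+\epsilon)k$-deep with probability at most $e^{-\epsilon k+o(k)}$.
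- No cube among the first $\lfloor e^{k-1}/L^d\rfloor$ is a $(1-\epsilon)k$-refuge with probability at most $\exp(-e^{\epsilon k-o(k)})$.

By Borel–Cantelli, neither event occurs for large $k$. Take $k=\lceil\ln V_r\rceil$. By (6), no cube meeting $B_r$ is $(1+\epsilon)k$-deep, and Lemma 1 gives (7). Also by (6), some refuge has its entry site at $\rho\le r$. So (4) gives
$$S_N\ge z^{-r-dL}\bigl(1-\theta((1-\epsilon)k)\bigr)^N .\tag{10}$$
With $r=r_N=o(b_N)$, this yields (8).

For (9), let $R$ be a power of $2$ and $k=\lceil\gamma\ln R\rceil$. Every cube meeting $\mathcal C$ is eventually revealed, and each entry site lies in $\mathcal C$ or next to it. So the expected number of revealed cubes meeting $\Lambda_R$ is at most $(z+1)\overline{|\mathcal C\cap\Lambda_{2R}|}$. The probability that one of them is $(1+\epsilon)k$-deep is therefore at most $R^{-\epsilon\gamma+o(1)}$. Borel–Cantelli, Lemma 1 and monotonicity in $R$ finish the proof. ∎

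In the plane we use some known geometry. Let $\pi(R)=\mathbb P(0\leftrightarrow\partial\Lambda_R)$. Kesten [10] proved that $\overline{|\mathcal C\cap\Lambda_R|}$ is of order $R^2\pi(R)$. The Russo–Seymour–Welsh (RSW) estimates [12] give $\pi(R)=O(R^{-c})$. On the triangular lattice $R^2\pi(R)=R^{d_F+o(1)}$ with $d_F=91/48$ [13].

For the triangular lattice, Đanković, Markering, Miller and Yuan [14, Theorem 1.1 and Corollaries 1.2, 1.3] proved that there is a chemical distance exponent $\beta$ with the following properties.

(T1) The chemical distance $\ell_R$ from $0$ to $\partial\Lambda_R$ is $R^{\beta+o(1)}$ almost surely. For each $\epsilon>0$, $\mathbb P_*(\ell_R<R^{\beta-\epsilon})$ decays faster than any power of $R$.

(T2) Order the clusters of $\mathbb P$-percolation in a box of side $R$ by decreasing Euclidean diameter. For each fixed $i$, the chemical diameter of the $i$th cluster is tight on a deterministic scale $R^{\beta+o(1)}$.

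Property (T2) is a consequence of their Gromov–Hausdorff convergence theorem. It is known that $1<\beta<4/3$, and simulations give $\beta\approx1.131$ (see [14]). Only our statements about the triangular lattice depend on that preprint.

**Lemma 5.** *On the triangular lattice, $d_-=d_+=d_F/\beta$ almost surely.*

*Proof.* By (T1), $B_r\subset\Lambda_{r^{1/\beta+\epsilon}}$ for large $r$. Markov's inequality and Borel–Cantelli along powers of $2$ give $|\mathcal C\cap\Lambda_R|\le R^{d_F+o(1)}$. Hence $d_+\le d_F/\beta$.

For the converse, let $G_R$ be the increasing event that $\Lambda_{4R}\setminus\Lambda_R$ contains a set $\Gamma$ of open sites such that:

- $\Gamma$ contains a circuit around $\Lambda_R$;
- $|\Gamma|\ge R^{d_F-\epsilon}$;
- any two sites of $\Gamma$ are joined within the annulus by an open path of length at most $R^{\beta+\epsilon}$.

We claim that $\mathbb P(G_R)\ge c$ for large $R$. Take a square $J$ of side about $R/10$ midway across $\Lambda_{3R}\setminus\Lambda_{2R}$. Let $Y$ count its sites that are connected to the boundary of the concentric square $3J$. The standard one-arm estimates [10] show that $Y$ has mean of order $R^2\pi(R)$ and second moment $O((R^2\pi(R))^2)$.

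By the second moment method, RSW and Harris's inequality, three things happen together with probability at least $c$. First, $Y\ge cR^2\pi(R)$. Second, an open circuit surrounds $J$ within $3J$. Third, an open circuit in $\Lambda_{3R}\setminus\Lambda_{2R}$ surrounds $\Lambda_{2R}$ and passes through $J$. This produces a connected set $\Gamma\subset\Lambda_{3R}\setminus\Lambda_{2R}$ with the first two properties.

Choose a bounded number of boxes of side about $R/2$ in $\Lambda_{4R}\setminus\Lambda_R$, so that each site of $\Lambda_{3R}\setminus\Lambda_{2R}$ is at distance at least $R/10$ from the complement of one of them. Any two adjacent sites of $\Gamma$ then lie in a common cluster of one box, of diameter at least $R/20$. The number of such clusters is tight, by RSW and the BK inequality [12]. By (T2), their chemical diameters sum to at most $R^{\beta+\epsilon}$ with probability tending to one. This proves the claim.

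The annuli with $R=4^i$ are disjoint. By Lemma 2, the $\mathbb P_*$-probability that $G_{4^i}$ fails for all $(1-\epsilon)I\le i\le I$ is exponentially small in $I$. So almost surely one of these events occurs for every large $I$. A shortest path from $0$ to $\partial\Lambda_{4^{I+1}}$ meets the corresponding circuit. By (T1), $V_r\ge4^{I(1-\epsilon)(d_F-\epsilon)}$ for $r\ge4^{I(\beta+2\epsilon)}$. Letting $\epsilon\to0$ gives $d_-\ge d_F/\beta$. ∎

We can now find the size of the chain. Let $\mathrm Q_N$ be the uniform law on the $C_N$ walks, $\langle\cdot\rangle$ its mean, and $w_N$ the endpoint.

**Theorem 1.** *The following hold almost surely.*

*(a) On every lattice, $\ln\rho(w_N)/\ln N\to1$ in $\mathrm Q_N$-probability along a sequence of values of $N$.*

*(b) If $d_-=d_+$, this convergence holds along all $N$. Moreover, a set of $N^{o(1)}$ sites then carries all but $o(1)$ of the law of $w_N$.*

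*(c) On the square lattice, $\mathrm Q_N(|w_N|\ge N^{1/2+\eta})\to1$ for a deterministic $\eta>0$.*

*(d) On the triangular lattice, $\ln|w_N|/\ln N\to1/\beta$ in $\mathrm Q_N$-probability.*

*On the triangular lattice we also have $\overline{\langle|w_N|^q\rangle}=N^{q/\beta+o(1)}$ for every $q>0$.*

*Proof.* Let $n=\lceil\ln^3N\rceil$. For $A\subset B_N$, let $A^+$ consist of the sites of $\mathcal C$ within chemical distance $n$ of $A$. Put $h_t=\|T_{\mathcal C}^t\delta_0\|_2$. By the spectral theorem, $h_t^2$ is the moment of order $2t$ of a probability measure. Jensen's inequality and $h_N\le S_N$ give
$$h_{N-n}\le h_N^{1-n/N}\le S_Ne^{nF_N/N}.$$
A walk ending in $A$ makes its last $n$ steps in $A^+$. Such walks therefore have total weight at most $|A|^{1/2}e^{-n\lambda(A^+)}h_{N-n}$, and
$$\mathrm Q_N(w_N\in A)\le(2N+1)^{d/2}\exp\{-n[\lambda(A^+)-F_N/N]\}.$$
Since $n\theta(\ln V_{r_N})\ge c\ln^2N$, the bound (8) shows that, for any fixed $\delta>0$,
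$$\lambda(A^+)\ge(1+\delta)\,\theta(\ln V_{r_N})\quad\Longrightarrow\quad \mathrm Q_N(w_N\in A)\to0.\tag{11}$$

For (a), choose values of $N$ along which $\ln V_{r_N}/\ln N\to d_+$, and take $A=B_{N^{1-\epsilon}}$. Then $A^+$ is a chemical ball with $\ln|A^+|\le(1-\epsilon+o(1))d_+\ln N$, so (7) and (11) apply. If $d_-=d_+$, all $N$ qualify.

For the rest of (b), Markov's inequality and Borel–Cantelli show that, for large $k$, at most $e^{2\epsilon k}$ of the first $(z+1)e^k$ cubes of each chemical exploration are $(1-\epsilon)k$-deep. Take $k=\lceil\ln V_{2N}\rceil\sim\ln V_{r_N}$. Let $A$ consist of the sites of $B_N$ at sup-norm distance greater than $n$ from all these deep cubes. Lemma 1 and (11) give $\mathrm Q_N(w_N\in A)\to0$. Since $|B_N\setminus A|\le N^{2d\epsilon+o(1)}$ and $\epsilon$ is arbitrary, (b) follows.

For (c), the bound (9) holds with some $\gamma<2$, while $V_{r_N}\ge r_N$. Apply (11) to $A=B_N\cap\Lambda_R$ with $R=N^{(1-\epsilon)/\gamma}$.

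For (d), do the same with $\gamma=d_F$ and $R=N^{(1-\epsilon)/\beta}$, using Lemma 5. This gives the lower bounds on $|w_N|$ and on its averaged moments. The upper bounds follow from (T1) and $|w_N|=O(N)$. ∎

Thus on the triangular lattice $\nu=1/\beta>3/4$, and the numerical value of $\beta$ gives $\nu\approx0.884$.

We turn to the distribution of $C_N$ over the disorder.

**Theorem 2.** *(a) Let $\ln N\ll t=O(b_N)$ and $u=(\kappa N/t)^{d/2}$. Then*
$$e^{-u-o(u)}\le\mathbb P_*(F_N\le t)\le N^de^{-u+o(u)}.$$
*In particular, for $\ln N\ll t\ll b_N$,*
$$\ln\mathbb P_*\bigl(C_N\ge z^Ne^{-t}\bigr)\sim-(\kappa N/t)^{d/2}.\tag{12}$$

*(b) For each $\epsilon>0$ there is $c>0$ such that $\mathbb P_*(F_N\ge(1+\epsilon)b_N)\le\exp(-N^c)$ for large $N$.*

*Proof.* Choose $u'\sim u$ with $-N\ln(1-\theta(u'))=t$. Translate the set $D_{u'}$ of (5) so that the origin is a peak. If this set is open, (3) gives $F_N\le t$. Lemma 2 and (5) give the lower bound in (a).

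Conversely, if $F_N\le t$, then (2) gives $\lambda(B_N)\le(1+o(1))\theta(u)$. By Lemma 1 with $L=L(u)$, one of the $O(N^d)$ cubes meeting $\Lambda_N$ is $(1-o(1))u$-deep. Lemma 3 gives the upper bound.

For (b), take $k=\lfloor\ln r_N\rfloor$, so that $V_{r_N}\ge e^k$. The refuge estimate in the proof of Lemma 4 shows that (10) holds with $r=r_N$, and with any fixed $\epsilon'\in(0,1)$ in place of $\epsilon$, outside an event of probability $\exp(-N^{\epsilon'-o(1)})$. Take $\epsilon'$ small. ∎

The next result gives the typical value and the logarithmic moment.

**Theorem 3.** *Almost surely,*
$$(1-o(1))\frac{\kappa N}{(\ln V_N)^{2/d}}\le N\ln z-\ln C_N\le(1+o(1))\frac{\kappa N}{(\ln V_{r_N})^{2/d}},\tag{13}$$
*and consequently*
$$\liminf_{N\to\infty}\frac{F_N}{b_N}=d_+^{-2/d},\qquad\limsup_{N\to\infty}\frac{F_N}{b_N}=d_-^{-2/d}.\tag{14}$$
*Furthermore, $d^{-2/d}-o(1)\le\overline{F_N}/b_N\le1+o(1)$. On the triangular lattice, almost surely and in the mean,*
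$$\ln C_N=N\ln6-\left(\frac{24\pi j^2\beta\ln2}{91\sqrt3}+o(1)\right)\frac N{\ln N}.\tag{15}$$

*Proof.* The lower bound in (13) follows from (2), with $D=B_N$, and (7). The upper bound is (8). Since $r_N$ takes every large integer value and $\ln r_N\sim\ln N$, the two sides of (13), divided by $b_N$, have the same lower limit and the same upper limit. This gives (14).

Fatou's lemma gives the lower bound on the mean. Theorem 2(b) and $F_N\le N\ln z$ give the upper bound, and they also give uniform integrability of every power of $F_N/b_N$. Finally, (15) follows from Lemma 5, with $p=1/2$ and $\det\Sigma=1/3$. ∎

Hence $\mu=z$, and no exponent $\psi<1$ describes the correction. The ratio $F_N/b_N$ converges exactly when the chemical dimension exists. For $p>p_c$ that dimension is $d$, and (14) becomes Antal's formula [2]. At the threshold the constant is different: on the triangular lattice $F_N/b_N\to48\beta/91$, whereas the supercritical formula would give $1/2$.

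Theorems 2 and 3 also exclude log-normal tails. A fall of $F_N$ to half its mean has probability at least $N^{-O(1)}$. A rise to $2b_N$ is a deviation of the same order, yet it has probability at most $\exp(-N^c)$. Under a Gaussian law of any width, the logarithms of these two probabilities would be comparable.

We next determine the growth of the variance $\sigma_N^2$ of $\ln C_N$. The proof weights the journey to a deep cube by the survival time that it saves, a device used for $p>p_c$ in [3,5]. Here it defines an exploration, so no estimate of the travel cost is needed.

**Theorem 4.** *Let $m$ be a median of $F_N$. For each $\epsilon>0$ there is $\delta>0$ such that, for large $N$,*
$$\mathbb P_*(F_N\le m-\delta b_N)\ge N^{-\epsilon}.\tag{16}$$
*Consequently, on every lattice considered,*
$$N^{1-o(1)}\le\sigma_N\le(1+o(1))\,b_N .$$

*Proof.* It suffices to prove (16) with $N^{-O(\epsilon)}$ on the right, where the implied constant depends only on $d$. Fix $\epsilon\in(0,1)$ and $L=L(\ln N)$. Define levels $u_k$ by
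$$\theta_k=\theta(u_k)=(1+\epsilon)^k\,\theta((d+1)\ln N).$$
Let $K$ be the least integer with $N\theta_{K-1}\ge5b_N$. It does not depend on $N$, and we use only $-3\le k\le K$. Put $n_k=(\epsilon/2)^{K-k}N/2$.

Let $U_k$ be the set of open sites that lie in no $u_k$-deep cube. Lemma 1 gives $\lambda(U_k)\ge\theta_{k-1}$ for large $N$. For a walk, let $\tau_k$ be its first exit time from $U_k$.

*Step 1: a deep cube is reached with time to spare.* By Theorem 2(b), $m\le2b_N$. By Lemma 3, with probability at least $1/3$ we have $F_N\le m$ and no $u_0$-deep cube meets $\Lambda_N$. Work on this event.

By (2), the surviving walks with $\tau_K>N/2$ have weight at most $N^{O(1)}e^{-5b_N/2}\le\frac12e^{-m}$. Every other surviving walk has a least $k\in\{1,\dots,K\}$ with $s:=\tau_k\le N-n_k$. For this $k$ we have $\tau_{k-1}>N-n_{k-1}$ and $n_{k-1}\le\frac\epsilon2(N-s)$. So after time $s$ the walk remains in $U_{k-1}$ for at least $(1-\epsilon/2)(N-s)-1$ steps. Since $(1-\epsilon/2)\theta_{k-2}\ge\theta_{k-3}$, the bound (2) shows that its continuations have weight at most $N^{O(1)}e^{-\theta_{k-3}(N-s)}$.

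There are polynomially many choices of $k$, $s$ and the position $x$ at time $s$. Hence there exist $k$, a time $s\le N-n_k$ and a site $x$ in a $u_k$-deep cube such that
$$W_s(x)\,e^{-\theta_{k-3}(N-s)}\ge N^{-c_1}e^{-m}.\tag{17}$$
Here $W_s(x)$ is the weight of the $s$-step walks from $0$ to $x$ that lie in $U_k$ before time $s$, and $c_1$ is a constant. We can fix a deterministic $k$ and a deterministic tiling such that, with probability at least $c_0=1/(3K2^d)$, (17) holds with the deep cube in that tiling.

*Step 2: an exploration finds this cube.* At any stage, let $W'_t(y)$ be the weight of the $t$-step walks from $0$ to $y$ whose sites before time $t$ are revealed and open. As the next entry site, take the lexicographically first unrevealed $y$ such that, for some $t\le N-n_k$,
$$W'_t(y)\,e^{-\theta_{k-3}(N-t)}\ge N^{-c_2}e^{-m}.\tag{18}$$
Stop when there is none. All entry sites lie in $\Lambda_N$, so the exploration is finite.

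Suppose that (17) holds but $x$ is never revealed. Split each walk counted by $W_s(x)$ at the first time $t\le s$ at which it visits a site $y$ that is never revealed. At the end of the exploration, (18) fails for $(t,y)$. From time $t$ until just before time $s$ the walk lies in $U_k$, so by (2) these remaining pieces have weight at most $N^{O(1)}e^{-\theta_{k-3}(s-t)}$.

Summing over $t$ and $y$ bounds the left side of (17) by $N^{O(1)-c_2}e^{-m}$. For a large enough constant $c_2$ this is a contradiction. The exploration therefore reveals a $u_k$-deep cube with probability at least $c_0$.

*Step 3: it sometimes finds a better one.* Now also stop the exploration as soon as it reveals a $u_{k-4}$-refuge. Let $h$ be the probability that this happens, and let $M$ be the number of cubes revealed. Summing the bounds of Lemma 3 over the steps gives
$$h\ge g_-(u_{k-4})\,\overline M,\qquad c_0\le h+g_+(u_k)\,\overline M .$$
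Since $u_{k-4}-u_k=O(\epsilon)\ln N$, we obtain $h\ge N^{-O(\epsilon)}$.

When a refuge is found, its entry site satisfies (18) for some $t$ with $N-t\ge n_1$. By (4),
$$S_N\ge W'_t(y)\,z^{-dL}(1-\theta_{k-4})^{N-t}.$$
For large $N$ we have $\theta_{k-3}+\ln(1-\theta_{k-4})\ge\frac\epsilon2\theta_{k-4}$. Therefore
$$F_N\le m+O(\ln N)-\tfrac\epsilon2\,\theta_{-3}\,n_1\le m-\delta b_N$$
for some $\delta=\delta(\epsilon)>0$. This proves (16).

Finally, $\mathbb P_*(F_N\ge m)\ge1/2$. Comparing two independent copies of $F_N$ gives $\sigma_N^2\ge\frac12\delta^2b_N^2N^{-\epsilon}$. The upper bound follows from $\sigma_N^2\le\overline{F_N^2}$ and Theorem 2(b). ∎

Thus $\chi=1$, and for every $q>1$,
$$\sigma_N\ll\overline{\ln C_N}\ll\sigma_N^{\,q}.$$
This is the property that Ref. [6] named weak non-self-averaging.

The ordinary moments come from much rarer configurations.

**Theorem 5.** *For every $q>0$,*
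$$\overline{C_N^{\,q}}=z^{qN}\exp\left[-\left(\frac{d+2}2+o(1)\right)\left(\frac{2q\kappa N}{d}\right)^{d/(d+2)}\right].\tag{19}$$

*Proof.* Let $\phi=d/(d+2)$. For fixed $x>0$, (12) gives
$$N^{-\phi}\ln\mathbb P_*(F_N\le xN^\phi)\to-(\kappa/x)^{d/2}.$$
For a lower bound, use $\overline{e^{-qF_N}}\ge e^{-qxN^\phi}\,\mathbb P_*(F_N\le xN^\phi)$. For an upper bound, divide $0\le F_N/N^\phi\le1/\epsilon$ into intervals of length $\epsilon$. Larger values contribute at most $e^{-qN^\phi/\epsilon}$. Letting $N\to\infty$ and then $\epsilon\to0$ gives
$$N^{-\phi}\ln\overline{e^{-qF_N}}\to-\min_{x>0}\bigl[qx+(\kappa/x)^{d/2}\bigr].$$
Evaluating the minimum gives (19). ∎

At $q=1$, both the exponent and the constant equal those of the unrestricted average (1). The relation $\phi=2(1-\chi)$ therefore fails in every dimension.

In conclusion, we have replaced the fitted laws for the distribution, the logarithmic moment and the ordinary moments of $C_N$ by the exact asymptotics (12), (13) and (19), and we have proved that $\chi=1$. These results hold on the square and cubic lattices and in all higher dimensions. The fitted exponents of Ref. [6] cannot be the asymptotic ones. A likely reason is that the optimal trap-free region contains only about $\ln V_N/|\ln p|$ sites, fewer than twenty for the planar clusters simulated there.

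We have not determined the limit law of $\ln C_N$ within a window of width $\sigma_N$, the subpolynomial factor in $\sigma_N$, or the disorder-averaged return probability. Away from the triangular lattice, we have not proved that $d_-=d_+$ or identified the value of $\nu$.

---

[1] M. D. Donsker and S. R. S. Varadhan, Comm. Pure Appl. Math. **32**, 721 (1979).

[2] P. Antal, Ann. Probab. **23**, 1061 (1995).

[3] A.-S. Sznitman, *Brownian Motion, Obstacles and Random Media* (Springer, 1998).

[4] R. Fukushima, *From the Lifshitz tail to the quenched survival asymptotics in the trapping problem*, arXiv:0905.4436.

[5] J. Ding and C. Xu, *Localization for random walks among random obstacles in a single Euclidean ball*, arXiv:1807.08168.

[6] A. Giacometti and A. Maritan, *Weak non self-averaging behaviour for diffusion in a trapping environment*, preprint PURD-TH-93-02 (1993).

[7] A. Giacometti, H. Nakanishi, A. Maritan and N. H. Fuchs, J. Stat. Phys. **75**, 669 (1994).

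[8] S. Mukherjee and H. Nakanishi, *Diffusion with critically correlated traps and the slow relaxation of the longest wavelength mode*, arXiv:cond-mat/9510056.

[9] M. E. Cates and R. C. Ball, J. Phys. (France) **49**, 2009 (1988).

[10] H. Kesten, Probab. Theory Relat. Fields **73**, 369 (1986).

[11] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.

[12] H. Kesten, *Percolation Theory for Mathematicians* (Birkhäuser, 1982); G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).

[13] G. F. Lawler, O. Schramm and W. Werner, Electron. J. Probab. **7**, paper 2 (2002).

[14] I. Đanković, M. Markering, J. Miller and Y. Yuan, *The scaling limit of random walk and the intrinsic metric on planar critical percolation*, arXiv:2604.14122.
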